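\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\point{\em #1. ---} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\bpf}{\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{8pt}}
\newcommand{\proj}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}
\title{The characteristic numbers of plane quartics in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
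The characteristic numbers of smooth plane quartics are determined over
every algebraically closed field. Zeuthen's values were known to hold
away from characteristics 2 and 3. They fail in both, and the correct
values are computed. In characteristic 3 the correction is found for
quartic hypersurfaces of every dimension. The numbers for plane cubics
in characteristic 3 are also obtained.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{verse}
To establish rigorously and with an exact determination of the limits of
their validity those geometrical numbers which Schubert especially has
determined \dots\ --- \cite{hilbert} Problem 15
\end{verse}

\point
The {\em characteristic numbers} of smooth plane curves of degree $d$
count the curves that contain $a$ general points and touch $b$ general
lines, where $a+b=d(d+3)/2$. Zeuthen predicted them for $d\le4$
(\cite{zeuthen}). His cubic numbers were proved by Aluffi
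(\cite{acubics}) and by Kleiman and Speiser (\cite{ksp}). After partial
results of Aluffi and van Gastel (\cite{aquartics}, \cite{vg}), Vakil
proved all fifteen quartic numbers in characteristic 0 (\cite{vakil}).
Recently Kretschmer has treated cubic and quartic hypersurfaces of any
dimension by weighted blow-ups, and has announced the numbers for plane
quintics (\cite{kr}). He works in characteristic 0 or greater than $d$.

In small characteristic the answers change. Conics and cubics in
characteristic 2 were counted by Vainsencher and Berg (\cite{vain},
\cite{berg}). For quartics, characteristics 2 and 3 appear to have
remained open, and both are settled here (Theorem \ref{main}). For
instance, the number of smooth quartics tangent to 14 general lines is
135,987 in characteristic 2 and 15,536,486,601 in characteristic 3,
against Zeuthen's 23,011,191,144.

\epoint{Sketch of method}
The numbers are the multidegrees of the rational map that sends a quartic
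to its dual curve. In characteristic 2 this map is given by cubics, and
it is affine-linear on cosets of the space of squares. Three blow-ups
reduce its base scheme to a monomial scheme, whose Segre class is
computed by a formula of Aluffi (Section \ref{two}).

In odd characteristic we compare with characteristic 0. (For other
enumerative comparisons by reduction modulo $p$, see \cite{pt}.) The
graph of the map specializes to the graph in characteristic $p$, plus
possible ``vertical'' components. These are located in Section
\ref{vertical}, using versions of the first two weighted blow-ups of
\cite{kr}. They occur only for $p=3$, where a triple line can carry an
inseparable triple cover. Their contribution is again a Segre class, and
is computed by torus localization (Section \ref{three}). This argument
works for quartic hypersurfaces of any dimension (Theorem
\ref{formula}). Section \ref{cubics} applies it to plane cubics.

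\point
Thus the hypothesis on the characteristic is removed entirely for plane
quartics, and in odd characteristic for quartic hypersurfaces. The values
in characteristic 0 are used as input. Characteristic 2 is treated only
in the plane, and nothing is claimed in degree 5 or more.

\section{Conventions and background results}

\point
The field $k$ is algebraically closed of characteristic $p\ge0$. Let $P$
be the projective space of quartic hypersurfaces in $\proj^n$, $n\ge2$,
and let $a+b=\dim P$. If $p=2$ we assume $n=2$. A line is {\em tangent}
to $f$ if the restriction of $f$ has a multiple root. For $p\ne2$, let
$D_f$ be the discriminant of this restriction, as a function of the line.
For $p=2$ the discriminant of $\sum c_iy^{4-i}z^i$ is the square of
\begin{equation}\label{root}
c_0c_3^2+c_1c_2c_3+c_4c_1^2,
\end{equation}
and $D_f$ denotes this square root. The coefficients of $D_f$ generate an
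ideal $I$ on $P$, whose zeros are the non-reduced quartics. Let $\Gamma$
be its blow-up, which is the graph of $f\mapsto[D_f]$. Let $\al$ and
$\be$ be the two hyperplane classes on $\Gamma$, and put
$$N_p(b)=\deg\al^a\be^b[\Gamma].$$

\tpoint{Proposition}\label{enum}
{\em There are exactly $N_p(b)$ smooth quartics through $a$ general
points and tangent to $b$ general lines, each of multiplicity one.}

\bpf
No point of $\Gamma$ satisfies all point conditions, or all line
conditions. So general conditions meet in a finite set that avoids the
singular quartics. The variety of smooth quartics with $a$ marked points
and $b$ marked tangent lines is irreducible, of the same dimension as the
space of conditions. It therefore suffices to find one point of it where
the differentials of the conditions are independent.

The differentials of the point conditions span $T_f^*P$ at any smooth
$f$, so it is enough to find a smooth $f$ where those of the line
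conditions also span. If $p\ne2$, a line with a single simple tangency at
$q$ gives the same differential as the point $q$, up to a scalar. Such
points are dense on a general quartic. For $p=2$ see Lemma \ref{sep}.
\epf

\epoint{Segre classes}
Suppose $X$ is a complete variety of dimension $a+b$, and $E$ is the
exceptional divisor of the blow-up of a subscheme $B$. For divisor classes
$\al$ and $L$,
\begin{equation}\label{segre}
\deg\al^a(L-E)^b=\deg\al^aL^b-\int\al^a(1+L)^b\,s(B,X)
\end{equation}
(\cite{f} Ch.~4). The Segre class depends only on the integral closure of
the ideal. Replacing the ideal by its $m$th power multiplies the part of
codimension $j$ by $m^j$.

\epoint{Local terms}\label{local}
Let $T$ be the diagonal torus. By the localization theorem (\cite{eg}),
once the non-zero characters are inverted, an equivariant Chow class is
uniquely a sum of classes on the components of the fixed locus. Its
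{\em local term} at an isolated fixed point is the coefficient of that
point. Local terms add under proper pushforward. Under flat quasi-finite
pullback they are multiplied by the local degree. The {\em class} of a
coordinate means the equivariant class of its zero divisor. The local
term of the fundamental class of a smooth variety is the reciprocal of
the product of the classes of the coordinates.

Weighted blow-ups are regarded as smooth quotient stacks. Setting a
coordinate of weight 3 equal to 1 gives a flat chart of degree 3, which is
equivariant after an isogeny of $T$.

\epoint{Arcs}
An {\em arc} is a map from the spectrum of a complete discrete valuation
ring $R$ with algebraically closed residue field, whose generic point is
not a base point. Two ideals have the same integral closure near a point
if they have the same order on all arcs centered there. The order of a
polynomial over $R$ is the least order of a coefficient. This valuation
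is also denoted $\ord$.

\section{Characteristic 2}\label{two}

\epoint{The dual sextic}
Let $V=\br{x,y,z}$, and let $V^{(2)}$ be the span of $X=x^2$, $Y=y^2$,
$Z=z^2$. Every quartic is uniquely
$$f=q+yzA+zxB+xyC,$$
with $q$ quadratic and $A,B,C$ linear in $X,Y,Z$. The matrix $M=(A,B,C)$
is the image of $f$ in
$\Sym^4V/(\text{squares})=V^{(2)}\otimes\wedge^2V$. On the line
$ux+vy+wz=0$ we have $u^2X+v^2Y+w^2Z=0$ and
$$f=yz\,(uA+vB+wC)/u+q+(wZB+vYC)/u.$$
Let $\Pi$ be the cross product of $(u^2,v^2,w^2)$ with the coefficient
vector of $uA+vB+wC$. Then (\ref{root}) gives
\begin{equation}\label{dual}
D_f=q(\Pi)+J,\qquad J=(wZB+vYC)(\Pi)/u.
\end{equation}
Here $\Pi$ is linear in $M$, and $J$ is cubic in $M$. By symmetry $J$
has similar expressions with denominators $v$ and $w$.

\tpoint{Lemma}\label{sep}
{\em For general $q$, the quartic $f=xyz(x+y+z)+q$ is smooth, and the
differentials of the line conditions span $T^*_fP$.}

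(This is the familiar normal form of a general quartic, \cite{wall}.)

\bpf
The partials of $f$ have seven common zeros, which do not depend on $q$.
So $f$ is smooth. Here
$$\Pi=\bigl(vw(v+w),\,wu(w+u),\,uv(u+v)\bigr),\quad
J=uvw(u+v)(v+w)(w+u).$$
The zero scheme of $\Pi$ consists of the seven $\mathbb F_2$-points, and
is reduced. By (\ref{dual}), $D_f$ lies in the square of their ideal, and
for general $q$ it has an ordinary node at each of them. Since the dual
curve is irreducible, $D_f$ is reduced.

A first-order deformation $(M',q')$ killed by all the differentials
therefore changes $D_f$ only by a scalar. The zeros of the deformed $\Pi$
lie in the singular scheme of $D_f$, so they do not move. Hence all
non-zero vectors of $\mathbb F_2^3$ are eigenvectors of $M'$, and $M'$ is
scalar. Subtracting a multiple of $f$, assume $M'=0$. Then $q'(\Pi)$ is a
multiple of $D_f$. As $J$ and the six products of entries of $\Pi$ are
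linearly independent, $q'=0$.
\epf

\epoint{A chart}\label{chart}
Let $X_1$ be the blow-up of $P$ along the space $Z_1=\proj^5$ of squares.
It is a $\proj^6$-bundle over the $\proj^8$ of matrices $M$, with fiber
coordinates $(q,\eta)$, where $f=q+\eta M$. If $h$ is the hyperplane
class of $\proj^8$, then $\eta$ has class $\al-h$. The form
$D_f/\eta^2=q(\Pi)+\eta J$ has class $\al+2h$.

Let $K$ be the blow-up of $\proj^8$ along the locus
$\proj^2\times\proj^2$ of rank one matrices. Consider the matrices
$$C=X':=X+\ga_1Y+\ga_2Z,\qquad B=\ep(Y+\theta Z),\qquad A=\ep\de Z.$$
By Gaussian elimination, their translates under a maximal unipotent
subgroup of $GL(V)$ form a chart $\aff^3\times\aff^5$ of $K$, with
exceptional divisor $\ep=0$. Its origin is the only point of $K$ fixed by
the opposite Borel subgroup. Hence the $GL(V)$-translates of the chart
cover $K$.

Put $\phi=v^2+\ga_1u^2$, $\psi=w^2+\ga_2u^2$, $\chi=\psi+\theta\phi$ and
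$g=\de u\phi+v\chi$. The values of $X',Y,Z$ at $\Pi$ are
$$\ep g,\qquad \Pi_Y=w\psi+\ep u^2(\de u+\theta v),\qquad
\Pi_Z=w\phi+\ep u^2v.$$
Let $G=g^2+\Pi_Y\Pi_Z$ and $G'=J/\ep+\de g\Pi_Z$. Modulo $\ep$,
\begin{align*}
G&\equiv u^2\psi(\ga_1w^2+\ga_2v^2)+\de^2u^2\phi^2+\theta^2v^2\phi^2,\\
G'&\equiv uw\chi(\ga_1w^2+\ga_2v^2)+\de^2uw\phi^2+\de\theta vw\phi^2.
\end{align*}
When $\ga_1=\ga_2=\de=\theta=0$, we have $G=\ep u^2vw^3$ and
$G'=\ep uvw^4$. Choose fiber coordinates by
$$q=\kappa X'^2+X'\bigl(r_1Y+(r_2+\eta\de)Z\bigr)
+q_1Y^2+(q_2+\ep^2\kappa)YZ+q_3Z^2.$$
Then
$$D_f/\eta^2=q_1\Pi_Y^2+q_2\Pi_Y\Pi_Z+q_3\Pi_Z^2
+\ep g(r_1\Pi_Y+r_2\Pi_Z)+\ep^2\kappa G+\ep\eta G'.$$
This is a combination of fifteen sextics, with coefficients
\begin{equation}\label{fifteen}
q_i,\qquad \ep r_j,\qquad
\ep^2\kappa\cdot(\ep,\ga_1,\ga_2,\de^2,\theta^2),\qquad
\ep\eta\cdot(\ep,\ga_1,\ga_2,\de^2,\de\theta).
\end{equation}
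At the origin these sextics are the distinct monomials
\begin{gather*}
w^6,\ v^2w^4,\ v^4w^2;\qquad vw^5,\ v^3w^3;\qquad
u^2vw^3,\ u^2w^4,\ u^2v^2w^2,\ u^2v^4,\ v^6;\\
uvw^4,\ uw^5,\ uv^2w^3,\ uv^4w,\ v^5w.
\end{gather*}
So (\ref{fifteen}) generates the base ideal on $X_1\times_{\proj^8}K$
over a neighborhood of the origin.

\epoint{Two more blow-ups}
Let $Z_2\subset X_1$ be the locus where $M$ has rank one and the
corresponding form $X'$ divides $q$. Its ideal pulls back to
$(\ep,q_1,q_2,q_3)$. Blow this up, and remove the exceptional divisor once
from the base scheme. The remaining base points lie in the chart
$q_i=\ep\bar q_i$, where the base ideal is
$$(\bar q_i,\ r_j,\ \ep\kappa\theta^2,\ \eta\de\theta)
+(\ep\kappa,\eta)(\ep,\ga_1,\ga_2,\de^2).$$
The base locus has two components,
$$Z_3=\{\bar q=r=\ep=\eta=0\},\qquad
Z_4=\{\bar q=r=\ep=\ga_1=\ga_2=\de=0\}.$$
They are invariant under $GL(V)$, hence smooth everywhere.

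Blow up $Z_3$, and again remove the exceptional divisor once. Let $e$ be
its equation, and write $\ep=e\ep'$. Let $\mathbf y$ denote the seven
coordinates $\bar q_i/e$, $r_j/e$, $\ga_1$, $\ga_2$. Up to integral
closure the base ideal is now
\begin{equation}\label{mono}
(\mathbf y,\ e\ep',\ \de^2,\ \de\theta,\ \ep'\theta^2).
\end{equation}
(In the chart $e=\ep$ the generator $\de\theta$ is only integral over the
base ideal.) The base locus consists of the strict transform of $Z_4$,
which is isomorphic to $Z_4$, and of
$Z_5=\{\mathbf y=e=\de=\theta=0\}$.

\epoint{The centers}\label{centers}
We use the same letter for a coordinate and its divisor class. Let
$\la,\nu$ be the hyperplane classes on
$\proj(V^{(2)})\times\proj(\wedge^2V)$, so that $h=\la+\nu$. The normal
bundle $N$ of this locus in $\proj^8$ has
$c(N)=(1+h)^9(1+\la)^{-3}(1+\nu)^{-3}$. Let $F=V^{(2)}/\br{X'}$, and put
$$Q(\xi)=c(\Sym^2F(\xi))=\frac{(1+\xi)^6}{(1+\xi-\la)^3},\quad
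R(\xi)=c(F(\xi))=\frac{(1+\xi)^3}{1+\xi-\la}.$$
The equations $q_i$, $r_j$ and $\ga_j$ contribute $\Sym^2F(\al)$,
$F(\al-\la)$ and $F(\la)$ to the normal bundles. Dividing an equation by
$\ep$ or $e$ twists its bundle accordingly.

The center $Z_2$ is a $\proj^3$-bundle over $\proj^2\times\proj^2$, with
relation $(\al-\la)^3(\al-h)=0$. The center $Z_3$ is $\proj(N)$, with
tautological subbundle of class $\ep$, and on it $\al=2\la$.

The image $\Theta$ of $Z_4$ in $K$ is a $\proj^1$-bundle over the flag
variety of $V$. Its fiber over the flag $\br x\subset\br{x,y}$ has
$X'=x^2$, and records the direction of $B$ in $F$. Let $l$ be the
hyperplane class of $\proj(V)$, and $\theta$ the class of the section
$\theta=0$. On $\Theta$,
\begin{gather*}
l^3=\nu^3=l^2-l\nu+\nu^2=\theta(\theta-4\nu+2l)=0,\qquad
\deg\theta l^2\nu=1,\\
\la=2l,\qquad \ep=l+4\nu-\theta,\qquad \de=4l-5\nu+2\theta,
\end{gather*}
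as one checks at the fixed points $B=Y$ and $B=Z$. The variety $Z_4$ is a
$\proj^1$-bundle over $\Theta$, with $(\al-2\la)(\al-h)=0$ and $e=\al-h$.
Finally $Z_5$ is a $\proj^1$-bundle over the section $\theta=0$, with
$\al=2\la$. Its tautological subbundle has class $e$, and
$(e-\ep)(e-2\la+h)=0$.

\epoint{The last Segre class}
We use \cite{asegre}, Theorem 1.1 and Section 2.2. The Segre class of a
monomial ideal is a sum over a triangulation of the region under its Newton
polyhedron. A simplex may be unbounded in some coordinate directions. It
contributes its normalized volume, times the product of the classes of the
other coordinates, divided by $\prod(1+m)$, where $m$ runs over the classes
of its vertices.

Let $m_1,\dots,m_4$ be the last four monomials of (\ref{mono}). Their
region is the union of the cones from the origin over
\begin{gather*}
(m_1,m_3;e,\theta),\quad (m_1,m_3,m_4;\theta),\quad (m_1,m_2,m_3;e),\\
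(m_1,m_2,m_3;\ep'),\quad (m_1,m_3,m_4;\ep'),
\end{gather*}
where the unbounded directions follow the semicolon. The volumes are
$1,1,2,2,2$. Each coordinate in $\mathbf y$ adds a vertex to every
simplex. So the Segre class is $(F_4[Z_4]+F_5[Z_5])/\Omega$, where
\begin{gather*}
F_4=1+\frac e{1+\ep-e+2\theta}+\frac{2\theta}{1+2\de},\qquad
F_5=\frac2{1+2\de}+\frac2{1+\ep-e+2\theta},\\
\Omega=(1+\ep)(1+\de+\theta)\,Q(\al-\ep-e)\,R(\al-\la-e)\,R(\la).
\end{gather*}
This calculation is equivariant in the charts. It therefore gives the
correct local term at each fixed point over $\theta=0$. Near the other
fixed points the base scheme is the smooth variety $Z_4$, by
$GL(V)$-invariance. There the class $\theta$ restricts to 0, and the
formula reduces to the inverse Chern class of the normal bundle. By
\ref{local}, the formula may be used to compute degrees globally.

\point \label{evaltwo}
Four applications of (\ref{segre}) give $N_2(b)=3^b-C_1-\dots-C_5$, where
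\begin{align*}
C_1&=\int_{Z_1}\frac{2^9\al^a(1+3\al)^b}{(1+2\al)^9},\qquad
C_2=\int_{Z_2}\frac{\al^a(1+\al+2h)^b}{c(N)\,Q(\al)},\\
C_3&=\int_{Z_3}\frac{\al^a(1+\al+2h-\ep)^b}
{(1+\ep)(1+\al-h)\,Q(\al-\ep)\,R(\al-\la)},\\
C_i&=\int_{Z_i}\frac{\al^a(1+\al+2h-\ep-e)^b\,F_i}{\Omega}\qquad(i=4,5).
\end{align*}
All five vanish for $b\le6$. Expanding with the relations of
\ref{centers} gives Table \ref{contrib}.

\begin{table}[ht]
\begin{small}
\begin{tabular}{|c|r|r|r|r|r|r|}\hline
$b$&$3^b$&$C_1$&$C_2$&$C_3$&$C_4$&$C_5$\\ \hline
7&2187&0&21&0&0&0\\
8&6561&0&297&0&0&0\\
9&19683&512&2358&0&0&0\\
10&59049&6144&12384&0&378&0\\
11&177147&41472&47961&0&4059&0\\
12&531441&208896&149181&9088&17381&4064\\
13&1594323&880128&395913&75360&35241&29712\\
14&4782969&3299328&933147&307572&6681&100254\\ \hline
\end{tabular}
\end{small}
\caption{Contributions of the base locus in characteristic 2}
\label{contrib}
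\end{table}

\section{Vertical components}\label{vertical}

\point
From now on $p$ is odd and $n$ is arbitrary. Form $P$, $I$ and $\Gamma$
over the ring $W$ of Witt vectors of $k$. Then $\Gamma$ is flat over $W$.
As a cycle, its special fiber is the graph in characteristic $p$ plus a
{\em vertical cycle} $\mathcal Z$ lying over the base locus. By
conservation of number,
\begin{equation}\label{drop}
N_0(b)-N_p(b)=\deg\al^a\be^b[\mathcal Z].
\end{equation}
Call a point {\em bad} if it lies in the image of $\mathcal Z$.

The same definitions apply to any ideal on a smooth $W$-scheme that is
non-zero on the special fiber. Badness depends only on the integral
closure of the ideal. Vertical cycles are compatible with flat pullback,
and with pushforward from a weighted blow-up. A monomial ideal in
coordinates has no bad points, since its normalized blow-up is toric over
$W$.

Use coordinates $x$ and $y=(y_1,\dots,y_n)$, and let
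$O=(1:0:\dots:0)$. The {\em generic line} is $y=\zeta+sx$, where $\zeta$
and $s$ are vectors of indeterminates. Write $D_f(s)$ for the discriminant
of the binary quartic $f(x,\zeta+sx)$. On any arc, $\ord I=\ord D_f(s)$.
Setting $s=0$ gives the generic line through $O$.

Let $f$ be an arc with limit $f_0$, and $G$ a component of $f_0$ of
multiplicity $m$. Suppose a line meets $G$ transversely at the generic
point of $G$. Then $m$ roots $r_i$ of $f$ on the line specialize to that
point. Put $\Delta_G=\sum_{i\ne j}\ord(r_i-r_j)$. For the generic line,
$$\ord D_f(s)=\sum_G(\deg G)\,\Delta_G.$$
The next statement is a componentwise form of \cite{kr} Lemma 1.1.

\tpoint{Lemma}\label{direction}
{\em Suppose $m<p$, $O\notin G$, and the generic line through $O$ is
transverse to $G$. Then it gives the same $\Delta_G$ as the generic line.}

\bpf
Let $x_1,\dots,x_m$ be the roots of $f(x,\zeta)$ in question. Their
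common residue is separable and $m<p$, so they generate a tame extension
of the completed fraction field of $R[\zeta]$. After adjoining to $R$ a
root of a uniformizer, they lie in an unramified extension, with valuation
ring $A$. The substitution $\zeta\mapsto\zeta+h$ then extends to an
$R$-algebra map $A\to A[[h]]$, written $\phi\mapsto\phi(\zeta+h)$. Every
non-zero $\phi$ is a unit times an element of $R$. Hence
$\ord\phi(\zeta+h)=\ord\phi$ whenever $\ord h>0$.

Since $1-s\cdot\nabla x_1$ is a unit, the line $y=\zeta+s(x-x_1)$ is
generic. The roots on it satisfy $r_i=x_i(\zeta+h_i)$, with
$h_i=s(r_i-x_1)$ of positive order. Taylor expansion gives
$$(1-s\cdot\nabla x_j+\cdots)(r_i-r_j)=(x_i-x_j)(\zeta+h_i),$$
where the omitted terms have positive order. So
$\ord(r_i-r_j)=\ord(x_i-x_j)$.
\epf

\tpoint{Corollary}\label{pencil}
{\em Suppose all roots of the binary quartic $f_0(x,\zeta)$ have
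multiplicity less than $p$, and $\infty$ is at most a simple root. Let
$\sigma$ be a vector of polynomials in $s$ of positive order. Then
$\ord D_f(\sigma)=\ord D_f(s)$.}

\bpf
No factor of $f_0$ is inseparable in $x$, and no multiple component
contains $O$. So the lemma gives $\ord D_f(0)=\ord D_f(s)$. The
difference $D_f(\sigma)-D_f(0)$ has larger order.
\epf

Let $\cT\subset P$ be the locus of quartics with a triple linear factor.

\tpoint{Proposition}\label{double}
{\em Every bad point of $P$ lies in $\cT$.}

\bpf
(For such monomial descriptions over a field, compare \cite{kr} Section
3.) In this proof only, the coordinates are $x$, $y$ and
$z=(z_1,\dots,z_{n-1})$. The bad locus is closed and invariant, and every
non-reduced quartic outside $\cT$ degenerates to $x^2y^2$. So it suffices
to show that $x^2y^2$ is not bad. As $p$ is odd, the quartics
$$f=(xy+q)^2+\sum_{i=0}^4u_ix^i+\sum_{j=1}^4v_jy^j,$$
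where $q,u_i,v_j$ are forms in $z$, give a transverse slice to its orbit.

Take an arc centered at the origin of the slice, and let $G=\{y=0\}$. By
Lemma \ref{direction}, we may compute $\Delta_G$ with $x,z$ fixed. Expand
$f$ in powers of $y+q/x$. The quadratic coefficient reduces to $x^2$, and
the first two coefficients are
$$c_0=\sum u_ix^i+\sum v_j(-q/x)^j,\qquad c_1=\sum jv_j(-q/x)^{j-1}.$$
Let $\mu$ be the least order of the $u_i$, the $v_jq^j$ and $v_1^2$. Then
$\ord(c_1^2-v_1^2)>\mu$. So, up to a unit and terms of order greater than
$\mu$, the discriminant of the two roots near $y=0$ is $v_1^2-4x^2c_0$.

The only terms of this expression with the same power of $x$ are $v_1^2$
and $4v_2q^2$. They cannot both have order $\mu$, for then
$\ord(v_1q)<\mu$. Thus $\Delta_G=\mu$, which is the order of a fixed
monomial ideal in the coefficients of $q,u_i,v_j$. The same holds for
$\{x=0\}$. So $I$ has the integral closure of a monomial ideal.
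\epf

\epoint{Three charts}\label{charts}
Let $f_i$ denote a form of degree $i$ in $y$. Consider the affine spaces
\begin{align*}
S&=\{x^3y_1+x^2f_2+xf_3+f_4:\ f_4\text{ contains no monomial }y_1y_i^3\},\\
S'&=\{x^4+x^2f_2+xf_3+f_4\}.
\end{align*}

(A) Let $U\cong\aff^{2n}$ consist of the substitutions
$$x\mapsto x+\sum\la_iy_i,\qquad
y_1\mapsto y_1+\mu_0x+\sum_{i\ge2}\mu_iy_i.$$
The transform of $x^3y_1$ lies in $S$ exactly on the subscheme where all
$\mu_i$ and $\la_i^3$ vanish. Hence $U\times S\to P$ is quasi-finite, and
so flat, near the origin, with local degree $3^n$. Also $S$ meets $\cT$
only at the origin. By rescaling $x$, any point of $S$ is bad in $S$ if and
only if it is bad in $P$.

Take the weighted blow-up of the origin of $S$, replacing $f_i$ by
$\tau^{i-1}f_i$. In the new coordinates the discriminant is
$\tau^6D_f(\tau s)$.

(B) Translating $x$ identifies the quartics not containing $O$ with
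$\aff^n\times S'$. Take the weighted blow-up that replaces $f_i$ by
$t^if_i$. The discriminant becomes $t^{12}D_f(ts)$.

(C) Let $e_1=(1,0,\dots,0)$ and $U'=\{\mu_0=0\}\subset U$. Map
$U'\times\aff^1\times S$ to $P$ by applying $U'$ to
$t^4f(x/t,\,y+e_1x/t)$. Near the origin this lifts to (B): scale
$f(x,y+e_1x)$ and translate $x$ to bring it into $S'$. The preimage of the
strict transform of $\cT$ is $U'\times\aff^1\times\{0\}$, which maps
injectively. So along this locus the lift is quasi-finite, hence flat, and
its local degree is constant. For $t\ne0$ the degree is $3^n$, as in (A).

Now blow up the origin of $S$ as in (A). The discriminant becomes
$t^{12}\tau^6D_f(\tau e_1+\tau ts)$.

In each chart we discard the powers of $t$ and $\tau$, and write
$D_f(\sigma)$ for what remains. All three charts are $T$-equivariant.

\tpoint{Proposition}\label{where}
{\em If $p\ge5$ there are no bad points, so $N_p=N_0$. If $p=3$, the bad
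points of (A) and (C) with $\tau=0$ lie in
$\Sigma_1=\{\tau=f_2=f_3=0\}$, and the bad points of (B) with $t=0$ lie
in $\{t=f_2=f_4=0\}$.}

\bpf
At the points in question $\sigma$ vanishes, and $f$ is not the origin of
$S$ or $S'$. If Corollary \ref{pencil} applies, such a point is bad if and
only if the quartic $f$ is bad in $P$.

For $f\in S\setminus0$ we have $f\notin\cT$, so $f$ is not bad. It has a
triple root only if $p=3$ and $f_2=f_3=0$. This settles (A) and (C). For
$p\ge5$ it also shows that only fourth powers can be bad.

A quartic $f\in S'\setminus0$ has no quadruple root, and this finishes the
case $p\ge5$. If $p=3$, it has a triple root only if $f_2=f_4=0$.
Otherwise $f\notin\cT$ and Corollary \ref{pencil} applies.
\epf

\section{Characteristic 3}\label{three}

\point
In chart (C), write $f_4=y_1g+\ga$ with $\ga$ independent of $y_1$. Define
new coordinates $f_2',f_3'$ by
$$f=y_1\bigl(x^3+g(y-\tau xe_1)\bigr)+x^2f_2'+xf_3'+\ga.$$
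This is possible because $g$ contains no cube of a variable. Let
$\Sigma_2=\{f_2'=f_3'=\ga=t=0\}$. In an ideal, a form stands for the list
of its coefficients.

\tpoint{Proposition}\label{cube}
{\em On the special fiber, the base ideal has the same integral closure as
$\mathfrak j^3$, where
\begin{itemize}
\item[(A)] $\mathfrak j=(f_2,f_3,\tau)$, near $\Sigma_1$;
\item[(B)] $\mathfrak j=(f_2,f_4,t)$, near those zeros of this ideal where
$f_3$ is not a cube;
\item[(C)] $\mathfrak j=(f_2',f_3',\tau t,\tau\ga)$, near $\Sigma_1$.
\end{itemize}
Near these points there are no base points of characteristic 0.}

\bpf
At such a point $f$ is $x^3y_1+f_4$ or $x(x^3+f_3)$, where $f_4/y_1$,
respectively $f_3$, is not a cube in $k(y)$. So $f$ is reduced, with
multiplicity at most 1 at $O$. These conditions are open. In characteristic
0, a reduced hypersurface is transverse to the general line through a
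point of multiplicity at most 1. This proves the last assertion.

By Hensel's lemma, $f(x,\zeta+\sigma x)$ has a factor $x^3+Bx^2+Ax+C$
over the completed local ring, with scalars extended to $k(\zeta,s)$. Here
$A$ and $B$ vanish at the point, and the residue of $C$ is not a cube. Up
to a unit,
$$D_f(\sigma)=A^3+B^3C-A^2B^2.$$
The leading terms of $A^3$ and $B^3C$ cannot cancel. So on every arc
$\ord D_f(\sigma)=3\min(\ord A,\ord B)$. It remains to see that this
minimum is $\ord\mathfrak j$.

In (B), modulo $\mathfrak j^2$,
$$B\equiv-f_4/f_3,\qquad A\equiv f_2+t\,s\cdot\nabla f_3.$$
In (A) and (C), modulo $(f_2,f_3,\tau)^2$,
$$B\equiv f_2/\zeta_1,\qquad
A\equiv f_3/\zeta_1+\sigma\cdot\nabla(f_4/\zeta_1).$$
The gradients are non-zero at the point, as the functions are not cubes.
This settles (A) and (B).

In (C), $A$ and $B$ vanish on $\Sigma_1\cup\Sigma_2$, whose ideal is
$\mathfrak j$. The congruences read
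$$B\equiv f_2'/\zeta_1,\qquad
A\equiv f_3'/\zeta_1-\tau\ga/\zeta_1^2+\tau t\,s\cdot\nabla(f_4/\zeta_1).$$
The errors lie in
$\mathfrak j\cap(f_2',f_3',\tau)^2=\mathfrak j\,(f_2',f_3',\tau)$. The
three terms of $A$ cannot cancel, since only the last involves $s$, and of
the other two only the second has a double pole.
\epf

\tpoint{Lemma}\label{vseg}
{\em Let $X$ be smooth over $W$. Suppose the base scheme $B$ of a linear
system in $L$ is supported on a nowhere dense subset of the special fiber
$X_k$. Then the pushforward of $\be^b[\mathcal Z]$ to $B_k$ is the part of
$(1+L)^bs(B_k,X_k)$ of codimension $b$ in $X_k$. The same holds
equivariantly.}

\bpf
Let $E$ be the exceptional divisor, so $\be=L-E$. The special fiber of the
blow-up is $X'+\mathcal Z$, where $X'$ is the blow-up of $X_k$ along
$B_k$. This fiber is the divisor of an invariant function, so its
intersection with $E$ vanishes in the Chow group of $E$. Hence
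$E^j[\mathcal Z]=-E^j[X']$ for $j\ge1$, while $[\mathcal Z]$ itself pushes
forward to 0. Now expand $(L-E)^b$.
\epf

\epoint{Notation}
Attach variables $t_0,t_1,\dots,t_n$ to $x,y_1,\dots,y_n$, and extend
additively to monomials $m\mapsto w(m)$. The coefficient of $m$ on $P$ has
class $\al-w(m)$. Put $\br u=\frac13+u$ and $E_i=\prod_{j>i}(t_i-t_j)$.
Given $\mu$ and $\xi$, put
$$[x^im]=\mu-i\xi-w(m),\qquad H=(1+6\mu-12\xi+12t_0)^b,$$
where $m$ is a monomial in $y$ of degree $4-i$. Let $\pi_i$ be the product
of $\br{[x^im]}$ over all such $m$.

Let $\cC$ be the set of quartic monomials in $y$ other than the
$y_1y_i^3$, and $\cC'$ the subset of those divisible by $y_1$. For
$c\in\cC$, take $\mu=w(c)$ and $\xi=(\mu-t_1)/3$, and let
$G_c=H/(3^{n+1}E_0E_1\pi_1\pi_2)$. Define
\begin{align*}
T_1&=\sum_{c\in\cC}\frac{G_c}{(t_0-t_1)\prod_{c'\in\cC\setminus c}[c']}
\left(\frac{(4t_0)^a}{\br{t_1-\xi}}-\frac{(3t_0+t_1)^a}{\br{t_0-\xi}}\right),\\
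T_2&=\sum_{c\in\cC'}
\frac{(4t_0)^a\,G_c\,\prod_{c'\in\cC\setminus\cC'}\br{t_1-\xi+[c']}^{-1}}
{3(t_1-\xi)\br{t_1-\xi}\br{t_0-\xi}\prod_{c'\in\cC'\setminus c}[c']}.
\end{align*}
For a cubic monomial $g$ in $y$ that is not a cube, take $\xi=w(g)/3$ and
$\mu=4\xi$. With $g'$ running over all other cubic monomials in $y$, define
$$T_3=\sum_g\frac{(4t_0)^a\,H}
{3E_0\br{t_0-\xi}\,\pi_0\pi_2\prod_{g'}[xg']}.$$

\tpoint{Theorem}\label{formula}
{\em For quartic hypersurfaces in $\proj^n$, the difference
$N_0(b)-N_3(b)$ is the homogeneous part of degree 0 of
$$\sum_{(x,y_1)}(T_1+T_2)+\sum_xT_3.$$
The sums are over all choices of $x$, or of $x$ and $y_1$, among the $n+1$
coordinates. The factors $\br u^{-1}$ are expanded as power series.}

\bpf
By (\ref{drop}) and Proposition \ref{double}, we must add the local terms
of the pushforward of $\al^a\be^b[\mathcal Z]$ at the fixed points of
$\cT$. These have the form $x^3y_1$ or $x^4$, and $\al$ restricts there to
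$3t_0+t_1$ or $4t_0$. We pass to the charts of \ref{charts}. There
Propositions \ref{where} and \ref{cube} and Lemma \ref{vseg} express each
local term through the Segre class of $\mathfrak j^3$.

Over $x^3y_1$ use (A). The fixed points of $\Sigma_1$ are $f_4=c\in\cC$.
The coefficient of $x^im$ has class $[x^im]$, and $\tau$ has class
$t_0-\xi$. The line bundle is $L=6\al-6\tau$, so $(1+L)^b=H$. The product
of the classes of the coordinates on $U$ is $(t_1-t_0)E_0E_1$. The Segre
class is $[\Sigma_1]/(\br\tau\pi_1\pi_2)$. We divide by the local degree
$3^n$, and by 3 for normalizing the coefficient of $c$. This gives the
second half of $T_1$.

Over $x^4$ use (B), where the relevant fixed points are $x^4+xg$ for cubic
monomials $g$. If $g$ is not a cube, then $t$ has class $t_0-\xi$ and
$L=6\al-12t$. The same calculation gives $T_3$.

If $g=y_1^3$, use (C). Now $t$ has class $t_0-t_1$, $\tau$ has class
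$t_1-\xi$, and $L=6\al-12t-6\tau$. In the smooth subvariety
$f_2'=f_3'=0$, the ideal $\mathfrak j$ defines the divisor $\Sigma_1$ with
residual scheme $\Sigma_2$. By the residual intersection formula (\cite{f}
Prop.~9.2), the Segre class of $\mathfrak j^3$ is
$$\frac1{\br\tau\pi_1\pi_2}\left([\Sigma_1]+
\frac{[\Sigma_2]}{3\br{\tau+t}\prod_{c'\in\cC\setminus\cC'}\br{\tau+[c']}}
\right).$$
After division by $3^{n+1}$, its two parts give the first half of $T_1$,
and $T_2$.
\epf

\epoint{The plane}\label{evalthree}
Let $n=2$, $\rho=t_0-t_1$ and $\om=t_1-t_2$. Then $\cC$ consists of the
monomials $y_1^{4-j}y_2^j$ with $j=1,2,4$. Put $(m_1,m_2,m_4)=(3,-2,6)$ and
$$\Phi_j=\frac{(1+12t_0+12t_1-2j\om)^b}
{\rho(\rho+\om)\om^3\prod_{i=0}^2(1+(3i-j)\om)\prod_{i=0}^3(1+(3i-2j)\om)}.$$
By Theorem \ref{formula}, $N_0(b)-N_3(b)$ is the degree 0 part of the sum,
over the six orderings of $t_0,t_1,t_2$, of
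\begin{gather*}
\sum_{j=1,2,4}\frac{3^5\Phi_j}{m_j\rho}
\left(\frac{(4t_0)^a}{1+j\om}-\frac{(3t_0+t_1)^a}{1+3\rho+j\om}\right)
-\frac{3^8(4t_0)^a\Phi_2}{2(1+8\om)(1+3\rho+\om)}\\
+\sum_{j=1,2}\frac{(-1)^{j-1}3^7(4t_0)^a\Phi_j}
{j(1+j\om)(1+(12-2j)\om)(1+3\rho+j\om)}.
\end{gather*}
This part is a constant, so it can be evaluated at $(1,0,-1)$. It vanishes
for $b\le9$, since $\dim\cT=4$. For $b=10,\dots,14$ it equals
$$524880,\quad 12013191,\quad 157881717,\quad 1326833217,\quad
7474704543.$$

\section{Aside: Plane cubics in characteristic 3}\label{cubics}

For cubics one chart suffices. On the slice $x^2y+cxz^2+f_3(y,z)$, Lemma
\ref{direction} identifies the base ideal, up to integral closure, with the
monomial ideal $(c^2,f_3)$. So only triple lines are bad.

At $x^3$ use the cubics $x^3+x^2f_1+xf_2+f_3$, with $f_3$ in the span of
$y^2z$ and $yz^2$. Together with translations of $x$, they form a chart of
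local degree 9. After replacing $f_i$ by $\tau^if_i$, the discriminant is
$\tau^6D_f(\tau s)$. The proofs of Propositions \ref{where} and \ref{cube}
for (A) apply, with $\mathfrak j=(f_1,f_2,\tau)$. So for $a+b=9$ the
correction is the degree 0 part of the sum, over the six orderings, of
$$\frac{27\,(3t_0)^a(1+6t_0+6t_1-2\om)^b}
{\rho(\rho+\om)\om\,(1+3\rho+\om)(1-\om^2)(1-4\om^2)(1+4\om)}.$$
It is $1701$, $9963$, $26325$ for $b=7,8,9$, and zero for smaller $b$.
Subtracting from the classical values (\cite{acubics}) gives the
characteristic numbers of smooth cubics in characteristic 3:
$$1,\ 4,\ 16,\ 64,\ 256,\ 976,\ 3424,\ 8065,\ 11041,\ 7291.$$

\section{The characteristic numbers}

The first column of values in Table \ref{char} is $N_0(b)$, from
\cite{vakil} Theorem 8.1. Its validity for $p\ge5$ falls within the scope
of \cite{kr}, and follows here from Proposition \ref{where}. The other two
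columns come from \ref{evalthree} and \ref{evaltwo}. With Proposition
\ref{enum}, this proves the main result.

\tpoint{Theorem}\label{main}
{\em Over an algebraically closed field of any characteristic $p$, the
number of smooth plane quartics through $14-b$ general points and tangent
to $b$ general lines is given by Table \ref{char}. In particular, Zeuthen's
list is valid if and only if $p\ne2,3$.}

\begin{table}[ht]
\begin{tabular}{|c|r|r|r|}\hline
$b$&$p\ne2,3$&$p=3$&$p=2$\\ \hline
0&1&1&1\\
1&6&6&3\\
2&36&36&9\\
3&216&216&27\\
4&1296&1296&81\\
5&7776&7776&243\\
6&46656&46656&729\\
7&279600&279600&2166\\
8&1668096&1668096&6264\\
9&9840040&9840040&16813\\
10&56481396&55956516&40143\\
11&308389896&296376705&83655\\
12&1530345504&1372463787&142831\\
13&6533946576&5207113359&177969\\
14&23011191144&15536486601&135987\\ \hline
\end{tabular}
\caption{Smooth plane quartics in every characteristic}
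\label{char}
\end{table}

\section{Comparison with the count of triple covers}

The following check is not needed for the proofs. Vakil's calculation uses
the numbers of connected triple covers of $\proj^1$ with 6 and with 10
given simple branch points, which are 40 and 3280 (\cite{vakil} Sections 3
and 4). Such covers correspond to \'etale $\mathbb Z/3$-covers of the
hyperelliptic curve with the same branch points. In characteristic 3 that
curve is ordinary for general branch points, so the numbers become
$(3^2-1)/2=4$ and $(3^4-1)/2=40$.

The losses, 36 and 3240, agree with Lemma \ref{vseg} applied on the
exceptional divisor $\tau=0$ over a fixed triple line. For the cubic chart
the Segre term is $3^5\cdot4/27=36$. For chart (A), with the line $y_1=0$
varying through $O$ and the factor $\zeta_1^2$ removed from the
discriminant, it is $3^7\cdot40/27=3240$.

\end{document}
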